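\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title{A short proof of the low temperature bounds\\
for continuous-time directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cadel, Tindel and Viens bounded the low temperature free energy of a Brownian
polymer in terms of the spatial H\"older exponent $H$ of its Gaussian
environment. We give an elementary proof of their theorem, without chaining,
concentration inequalities or large deviations. The upper bound comes from
completing a square in a viscous Hamilton--Jacobi equation, and the lower bound
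from shifting one Brownian path in two opposite directions. Iterating the first
argument shows that their lower bounds have the right order for every
$H\neq1/2$. We also recover their theorems on logarithmically regular
environments and on the random walk polymer.
\end{abstract}

\section{Introduction}

\subsection{Background, models, and earlier work}

A directed polymer is a random path whose law is reweighted by the potential it
collects in a random environment. At low temperature the path gives up much
entropy in order to reach favorable regions, and the growth of the free energy
measures what it gains. Cadel, Tindel and Viens \cite{CTV} estimated this growth
for the two models below. Our purpose is to reach their estimates by a shorter
route.

\medskip\noindent\textbf{(1)} \emph{The Brownian polymer.} Let $b$ be a standard
Brownian motion in $\R^d$ started at $0$, with law $P_b$ and expectation $E_b$.
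Let $W$ be an independent centered Gaussian field on $\R_+\times\R^d$, with law
$\mathbf P$, expectation $\E$ and covariance
\[
\E[W(t,x)W(s,y)]=(t\wedge s)\,Q(x-y).
\]
The partition function and free energy at inverse temperature $\beta$ are
\[
Z_t=E_b\exp\Big(\beta\int_0^tW(ds,b_s)\Big),\qquad
p_t(\beta)=\frac1t\E\log Z_t,\qquad p(\beta)=\lim_{t\to\infty}p_t(\beta).
\]

\noindent\textbf{(2)} \emph{The random walk polymer.} Here $\R^d$ is replaced by
$\Z^d$, and $b$ by the walk that jumps to each neighbor at rate $1$. We write
$\hat Q$ for the spatial covariance and $\hat p(\beta)$ for the free energy.

\medskip
The upper bound on $p$ in \cite{CTV} follows the method of Florescu and Viens
\cite{FV}. The Brownian path is replaced by a lattice path built from exit
times. A tail estimate for its number of jumps is then combined with Dudley's
entropy bound and Borell's inequality. The lower bound confines the path to one
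of two boxes, and uses a variance estimate from \cite{FV} for the two
conditioned energies.

By a time change, $\kappa\,p(\kappa^{-1/2})$ is the Lyapunov exponent of the
parabolic Anderson model with diffusivity $\kappa$. In that setting, and for
smooth $Q$, Cranston and Mountford \cite{CM} proved a lower bound of order
$\kappa^{1/3}$, which corresponds to $\beta^{4/3}$. Rael \cite{R} obtained the
matching upper bound for smooth $Q$, using entropy estimates for Sobolev balls,
chaining, Borell's inequality and Cram\'er's theorem. On $\Z^d$ with independent
sites, exact asymptotics are known \cite{CKM,CMS,MRT}.

\subsection{Statement of results}

Put $D(x)=Q(0)-Q(x)$. The main hypothesis is that, for some $H\in(0,1]$ and
$c_0,c_1,r_0>0$,
\begin{equation}\label{holder}
c_0|x|^{2H}\le D(x)\le c_1|x|^{2H}\qquad\text{for }|x|\le r_0 .
\end{equation}
The following is the main theorem of \cite{CTV}, numbered 1.1 there.

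\begin{theorem}\label{main}
Under \eqref{holder} there are constants $C_0,C_1>0$, depending only on $Q$ and
$d$, such that the following bounds hold for all $\beta\ge1$.
\begin{enumerate}
\item If $H\in[1/2,1]$, then
$C_0\beta^{4/3}\le p(\beta)\le C_1\beta^{2-2H/(3H+1)}$.
\item If $H\in(0,1/2]$, then
$C_0\beta^{2/(1+H)}\le p(\beta)\le C_1\beta^{2-2H/(3H+1)}$.
\end{enumerate}
\end{theorem}

Our proof of the upper bound uses a single spatial scale. Repeating it on dyadic
scales closes the gap between the exponents.

\begin{theorem}\label{sharp}
Under the upper bound in \eqref{holder} there is a constant $C$, depending only
on $Q$ and $d$, such that for all $\beta\ge1$,
\[
p(\beta)\le
\begin{cases}
C\beta^{4/3}&\text{if }H>1/2,\\
C\beta^{4/3}(1+\log\beta)&\text{if }H=1/2,\\
C\beta^{2/(1+H)}&\text{if }H<1/2.
\end{cases}
\]
\end{theorem}

For $H=1$ this is essentially Rael's result. We do not know of an earlier proof
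for $H<1$. We do not prove that the logarithm is needed at $H=1/2$, although
Otto, Palmieri and Wagner \cite{OPW} found such a factor, also produced by a sum
over dyadic scales, in a related zero temperature problem.

The other two theorems of \cite{CTV}, numbered 1.4 and 1.5 there, have short
proofs as well. We write $\asymp$ for upper and lower bounds with positive
constants depending only on the covariance and on $d$.

\begin{theorem}\label{log}
If $\gamma>0$ and $D(x)\asymp\log^{-2\gamma}(1/|x|)$ near $0$, then
$p(\beta)\asymp\beta^2\log^{-2\gamma}\beta$ for large $\beta$.
\end{theorem}

\begin{theorem}\label{walk}
If $\hat Q$ is not constant, then $\hat p(\beta)\asymp\beta^2/\log\beta$ for
large $\beta$.
\end{theorem}

All environments here are spatially homogeneous. We do not treat the
inhomogeneous variants that are stated without proof in \cite{CTV}.

\medskip
The idea of the upper bound is as follows. Jensen's inequality gives
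$p(\beta)\le\beta^2Q(0)/2$. The logarithm of the partition function solves a
Hamilton--Jacobi equation with viscosity $1$, and at viscosity $\kappa$ the same
inequality gives a bound that is $\kappa$ times smaller. Lemma \ref{key} shows
that raising the viscosity to $\kappa$ costs only $O(\kappa^2R^2)$ if the
environment has no spatial frequency above $R$. So we remove the high
frequencies by Jensen's inequality, raise the viscosity, and apply Jensen's
inequality again.

The lemma has several relatives. Mollifying a solution of a convex equation to
get a one-sided solution is a classical device, used for instance by Krylov
\cite{K}. Chaintron and Daudin \cite{CD} control a viscosity error through Fisher
information in their study of the vanishing viscosity limit. The lemma is also
akin to hypercontractivity for Hamilton--Jacobi equations \cite{BGL} and to
Lehec's stochastic control proof of Shannon's inequality \cite{L}. We have not
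seen it applied to polymers.

The lower bound keeps an idea of \cite{FV,CTV}: in a short time interval, choose
the better of two options. Our options are two translates of the \emph{same}
path, and we take the maximum before averaging over that path. The relevant
variance is then explicit, and no confinement estimate is needed.
(Cameron--Martin paths also occur in an unpublished lower bound of Cranston,
mentioned in \cite{R}.)

Section 2 collects elementary facts. Theorem \ref{main} is proved in Sections
3.1 and 3.2, and nothing after them is needed for it. Sections 3.3, 3.4 and 4
prove Theorems \ref{log}, \ref{sharp} and \ref{walk}. The letters $c,C$ denote
positive constants, not always the same, that depend only on the covariance and
on $d$.

\section{Preliminaries on the partition function}

Our hypotheses make $Q$ continuous at $0$, and hence everywhere. By Bochner's
theorem, $Q(x)=\int e^{iu\cdot x}\nu(du)$ for a finite symmetric measure $\nu$,
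called the \emph{spectral measure} of $W$. Its total mass is $|\nu|=Q(0)$. Since
$1-e^{-1}>1/2$, its tail satisfies
\begin{equation}\label{tail}
\nu(|u|>R)\le2\int\big(1-e^{-|u|^2/R^2}\big)\nu(du)=2E_bD\big(\sqrt2\,b_1/R\big).
\end{equation}

For a continuous path $y$, the energy $X_t(y)=\int_0^tW(ds,y_s)$ is the
$L^2(\mathbf P)$ limit of the Riemann sums
\begin{equation}\label{riemann}
\sum_{i=1}^n\big[W(i\tau,y_{i\tau})-W((i-1)\tau,y_{i\tau})\big],\qquad\tau=t/n .
\end{equation}
Thus $X_t$ is a centered Gaussian process with covariance
$\int_0^tQ(y_s-y'_s)\,ds$. Both $W$ and $X_t$ are continuous in $L^2$, and we use
jointly measurable versions. We recall the following standard fact (see
\cite{RT}) with its proof.

\begin{proposition}\label{super}
The limit $p(\beta)$ exists and equals $\sup_{t>0}p_t(\beta)$. The same holds
for the random walk polymer.
\end{proposition}

\begin{proof}
By the Markov property, $Z_{t+s}/Z_t$ is an average of partition functions of
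length $s$. Each has the law of $Z_s$, and they are independent of the averaging
weights. Concavity of the logarithm gives
$\E\log Z_{t+s}\ge\E\log Z_t+\E\log Z_s$. It also gives
$0\le\E\log Z_t\le\beta^2Q(0)t/2$, so Fekete's lemma applies.
\end{proof}

Finally, for random variables $Y,Y'$ with all exponential moments under
$\mathbf P\otimes P_b$,
\begin{equation}\label{cont}
\E\log E_be^{Y}-\E\log E_be^{Y'}\le\|Y-Y'\|_2\,\|e^{Y}\|_4\,\|e^{-Y}\|_4 .
\end{equation}
Indeed, Jensen's inequality gives
\[
\log\frac{E_be^Y}{E_be^{Y'}}\le\frac{E_b[(Y-Y')e^Y]}{E_be^Y}
\le E_b\big[|Y-Y'|e^Y\big]\,E_be^{-Y},
\]
and \eqref{cont} follows from H\"older's inequality. Hence $\E\log E_be^Y$ is
continuous under $L^2$ convergence with uniformly bounded exponential moments.

\section{Bounds on the free energy: continuous space}

\subsection{Upper bound for the Brownian polymer}

Let $T_rf(x)=E_bf(x+b_r)$ be the heat semigroup. For $\kappa>0$ put
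\[
S^\kappa_sf=\kappa\log T_{\kappa s}e^{f/\kappa}.
\]
By the heat equation, $h=S_s^\kappa f$ solves
$2\partial_sh=\kappa\Delta h+|\nabla h|^2$. We call $\kappa$ the viscosity.

\begin{lemma}\label{key}
Let $\kappa,\kappa',r,\tau>0$ and $a=d(\kappa'-\kappa)^2/(8r)$. For every bounded
Borel function $f$,
\[
S^\kappa_\tau T_rf\le T_rS^{\kappa'}_\tau f+a\tau .
\]
\end{lemma}

\begin{proof}
Let $h_s=S^{\kappa'}_sf$ and $g_s=T_rh_s$. Away from $s=0$ these functions are
smooth with bounded derivatives. Put $v=(\kappa'-\kappa)b_r/(2r)$, so that
$E_bv=0$ and $E_b|v|^2=2a$. Evaluating $g$ at $x$ and $h$ at $x+b_r$, we get by
Gaussian integration by parts and Jensen's inequality
\begin{align*}
2\partial_sg-\kappa\Delta g
&=E_b\big[(\kappa'-\kappa)\Delta h+|\nabla h|^2\big]
=E_b\big[2v\cdot\nabla h+|\nabla h|^2\big]\\
&=E_b|\nabla h+v|^2-2a\ \ge\ |\nabla g|^2-2a .
\end{align*}
Thus $w_s=e^{(g_s+as)/\kappa}$ satisfies $\partial_sw\ge\frac\kappa2\Delta w$, and
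so $s\mapsto T_{\kappa(\tau-s)}w_s$ is nondecreasing on $(0,\tau]$. As
$s\downarrow0$, we have $h_s\to f$ boundedly almost everywhere, whence
$g_s\to T_rf$. Therefore $T_{\kappa\tau}e^{T_rf/\kappa}\le w_\tau$, which is the
claim.
\end{proof}

\begin{proposition}\label{upper}
For every continuous covariance $Q$, all $\beta,R>0$ and all $\kappa\ge1$,
\begin{equation}\label{ub}
p(\beta)\le\frac{\beta^2}2\,\nu(|u|>R)+\frac d8\,\kappa^2R^2
+\frac{e\,\beta^2Q(0)}{2\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t>0$. Given a finite symmetric measure $\mu$, let $V$ be an environment
with spectral measure $\mu$, and set
\[
F(\kappa,\mu)=\frac\kappa t\,\E\log E_b
\exp\Big(\frac1\kappa\int_0^tV(ds,\sqrt\kappa\,b_s)\Big).
\]
Then $p_t(\beta)=F(1,\beta^2\nu)$ and $F(\kappa,0)=0$.

\step{Step 1: Removing part of the environment.} Spectral measures of
independent environments add. Jensen's inequality, applied to the second
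environment alone, gives
\begin{equation}\label{A}
F(\kappa,\mu+\mu')\le F(\kappa,\mu)+\frac{|\mu'|}{2\kappa}.
\end{equation}

\step{Step 2: Changing the viscosity.} The mollified environment $T_rV$ has
spectral measure $e^{-r|u|^2}\mu$. We claim that
\begin{equation}\label{B}
F\big(\kappa,e^{-r|u|^2}\mu\big)\le F(\kappa',\mu)+\frac{d(\kappa'-\kappa)^2}{8r}.
\end{equation}
Let $\tau=t/n$. For bounded Borel functions $f_1,\dots,f_n$ put
\[
U^\kappa[f_1,\dots,f_n](x)=\kappa\log E_b
\exp\Big(\frac1\kappa\sum_{i=1}^nf_i(x+\sqrt\kappa\,b_{i\tau})\Big).
\]
By the Markov property this function is
$S_\tau^\kappa(f_1+U^\kappa[f_2,\dots,f_n])$. The operator $S^\kappa_\tau$
preserves order and commutes with adding constants, and $T_r$ is linear. So $n$
applications of Lemma \ref{key} give
\begin{equation}\label{iter}
U^\kappa[T_rf_1,\dots,T_rf_n]\le T_rU^{\kappa'}[f_1,\dots,f_n]+at .
\end{equation}
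Take for $f_i$ the increment $V(i\tau,\cdot)-V((i-1)\tau,\cdot)$, truncated at
$\pm n$. Evaluate \eqref{iter} at $0$ and apply $\E$. By spatial homogeneity, the
operator $T_r$ on the right drops out.

It remains to let $n\to\infty$. The sums in the two exponents differ from the
Riemann sums \eqref{riemann} for $T_rV$ and $V$ by $O(1/n)$ in $L^2$, because
$(|z|-n)_+\le z^2/n$. Their exponential moments are bounded uniformly in $n$,
because the $f_i$ are independent and, for real $\lambda$,
\[
\E e^{\lambda T_rf_i(x)}\le\E e^{\lambda f_i(x)}
=\E\cosh(\lambda f_i(x))\le e^{\lambda^2\tau|\mu|/2}.
\]
Hence \eqref{cont} allows us to pass to the limit, and \eqref{B} follows.

\step{Step 3: Conclusion.} Let
$\mu_R=\beta^2e^{|u|^2/R^2}\mathbf 1_{\{|u|\le R\}}\,\nu$. Remove the frequencies
$|u|>R$ by \eqref{A}, and then raise the viscosity from $1$ to $\kappa$ by
\eqref{B} with $r=R^{-2}$. This gives
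\begin{equation}\label{one}
p_t(\beta)\le\frac{\beta^2}2\,\nu(|u|>R)+\frac d8\,\kappa^2R^2+F(\kappa,\mu_R).
\end{equation}
By \eqref{A} again,
$F(\kappa,\mu_R)\le|\mu_R|/(2\kappa)\le e\beta^2Q(0)/(2\kappa)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Since $D$ is bounded, \eqref{holder} gives $D(x)\le C|x|^{2H}$ for all $x$. By
\eqref{tail},
\begin{equation}\label{tailH}
\nu(|u|>R)\le CR^{-2H}.
\end{equation}
Take $R=\beta^{1/(3H+1)}$ and $\kappa=R^{2H}\ge1$. Each of the three terms in
\eqref{ub} is then at most $C\beta^{2-2H/(3H+1)}$.
\end{proof}

\subsection{Lower bound for the Brownian polymer}

One inequality covers all regimes. Write $\bar D(x)=\int_0^1D(sx)\,ds$.

\begin{proposition}\label{lower}
For every continuous covariance $Q$, all $\beta,t>0$ and all $x\in\R^d$,
\begin{equation}\label{lb}
t\,p(\beta)\ge\beta\sqrt{\frac{t\bar D(x)}\pi}-\frac{|x|^2}{8t}-\log2 .
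\end{equation}
\end{proposition}

\begin{proof}
Let $\phi_s=sx/(2t)$ and $Y_\pm=\beta X_t(b\pm\phi)\mp x\cdot b_t/(2t)$. The
Cameron--Martin formula gives $Z_t=e^{-|x|^2/(8t)}E_be^{Y_\pm}$ for either sign.
Averaging the two identities and using Jensen's inequality,
\[
\log Z_t\ge E_b\max(Y_+,Y_-)-\frac{|x|^2}{8t}-\log2 .
\]
Given $b$, the difference $X_t(b+\phi)-X_t(b-\phi)$ is centered Gaussian with
variance $2\int_0^tD(2\phi_s)\,ds=2t\bar D(x)$. In particular it is independent
of $b$. So under $\mathbf P\otimes P_b$, the variable $Y_+-Y_-$ is centered
Gaussian with variance at least $2\beta^2t\bar D(x)$. As $Y_+$ and $Y_-$ are
centered,
\[
\E E_b\max(Y_+,Y_-)=\tfrac12\,\E E_b|Y_+-Y_-|\ge\beta\sqrt{t\bar D(x)/\pi}.
\]
Finally, $t\,p(\beta)\ge\E\log Z_t$ by Proposition \ref{super}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
For $|x|\le r_0$ we have $\bar D(x)\ge c_0|x|^{2H}/3$. Fix $K$ so large that
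\[
L:=r_0^H\sqrt{\frac{c_0K}{3\pi}}-\frac{r_0^2}{8K}\ge2 ,
\]
and let $\beta\ge1$. With $|x|=r_0$ and $t=K\beta^{-2/3}$, inequality \eqref{lb}
gives $t\,p(\beta)\ge L\beta^{2/3}-\log2\ge\beta^{2/3}$. Hence
$p(\beta)\ge\beta^{4/3}/K$.

With $|x|=r_0\beta^{-1/(1+H)}$ and $t=K\beta^{-2/(1+H)}$, it gives
$t\,p(\beta)\ge L-\log2\ge1$. Hence $p(\beta)\ge\beta^{2/(1+H)}/K$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Logarithmic regularity}

Only the choice of parameters changes.

\begin{proof}[Proof of Theorem \ref{log}]
For the lower bound, take $|x|=1/\beta$ and $t=4\pi/(\beta^2\bar D(x))$ in
\eqref{lb}. For large $\beta$ we get
$t\,p(\beta)\ge2-\bar D(x)/(32\pi)-\log2\ge1$. Restricting the integral that
defines $\bar D$ to $[1/2,1]$ shows that
$\bar D(x)\ge c\log^{-2\gamma}\beta$. Thus
$p(\beta)\ge c\beta^2\log^{-2\gamma}\beta$.

For the upper bound, \eqref{tail} gives, for large $R$,
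\[
\nu(|u|>R)\le2\sup_{|x|\le R^{-1/2}}D(x)+4Q(0)P_b\big(2|b_1|^2>R\big)
\le C\log^{-2\gamma}R .
\]
With $R=\kappa=\beta^{1/4}$, inequality \eqref{ub} becomes
$p(\beta)\le C(\beta^2\log^{-2\gamma}\beta+\beta+\beta^{7/4})$, and the first
term dominates.
\end{proof}

\subsection{Sharp exponents}

We now raise the viscosity gradually, and remove one dyadic shell of frequencies
at a time.

\begin{proof}[Proof of Theorem \ref{sharp}]
Keep the notation $F,\mu_R$ from the proof of Proposition \ref{upper}, and let
$\kappa\le\kappa'$. Apply \eqref{B} with $r=3/(4R^2)$, and then remove the shell
$R<|u|\le2R$ by \eqref{A}. This gives
\begin{equation}\label{shell}
F(\kappa,\mu_{2R})\le F(\kappa',\mu_R)+\frac d6(\kappa'R)^2
+\frac{e^4\beta^2}{2\kappa'}\,\nu(|u|>R).
\end{equation}
Let $J\ge0$ be the largest integer with $2^J\le\beta^{1/(1+H)}$. For
$0\le j\le J$ put $R_j=2^j$ and $\kappa_j=(\beta R_j^{-1-H})^{2/3}$. The
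$\kappa_j$ decrease, $1\le\kappa_J\le4$, and
\[
(\kappa_jR_j)^2=\beta^2R_j^{-2H}/\kappa_j=\beta^{4/3}2^{j(2-4H)/3}=:a_j .
\]
Write $F_j=F(\kappa_j,\mu_{R_j})$. In view of \eqref{tailH}, inequalities
\eqref{one}, \eqref{shell} and \eqref{A} give respectively
\[
p_t(\beta)\le F_J+Ca_J,\qquad F_{j+1}\le F_j+Ca_j,\qquad F_0\le Ca_0 .
\]
Therefore $p(\beta)\le C\beta^{4/3}\sum_{j=0}^J2^{j(2-4H)/3}$. The sum is bounded
if $H>1/2$ and equals $J+1$ if $H=1/2$. If $H<1/2$ it is at most
$C\beta^{(2-4H)/(3+3H)}=C\beta^{2/(1+H)-4/3}$.
\end{proof}

\section{Bounds on the free energy: discrete space}

The next two propositions prove Theorem \ref{walk}. From now on $W$, $X_t$ and
$Z_t$ refer to the random walk polymer.

\subsection{Lower bound on the lattice}

This is a minor variant of the one-jump argument of \cite{CTV}.

\begin{proposition}
If $\hat Q$ is not constant, then $\hat p(\beta)\ge c\beta^2/\log\beta$ for large
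$\beta$.
\end{proposition}

\begin{proof}
Some neighbor $z$ of $0$ has $\hat Q(z)<\hat Q(0)$, since otherwise $W(1,\cdot)$
would be almost surely constant. Let $t\le1$. Keep in $Z_t$ only the constant
path $0$ and the paths $y^s=z\mathbf 1_{[s,t]}$, $0<s<t$. Then
\[
Z_t\ge te^{-2dt}\int_0^t\exp\big(\beta\max\{X_t(0),X_t(y^s)\}\big)\frac{ds}t .
\]
The maximum has mean $((t-s)(\hat Q(0)-\hat Q(z))/\pi)^{1/2}$. Jensen's
inequality and Proposition \ref{super} give
$t\,\hat p(\beta)\ge c_2\beta\sqrt t+\log t-2dt$ for some $c_2>0$. For
$\sqrt t=3\log\beta/(c_2\beta)$ and large $\beta$, the right side is at least
$\log\beta$.
\end{proof}

\subsection{Upper bound on the lattice}

We use fractional moments over time blocks, as Comets and Vargas do in
\cite{CV}. Here, and only here, we also use Gaussian concentration
\cite[Theorems 5.5 and 5.8]{BLM}: if $M$ is the maximum of a continuous centered
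Gaussian process on a compact set, with variances at most $\sigma^2$, then
$\E e^{\lambda M}\le\exp(\lambda\E M+\lambda^2\sigma^2/2)$ for $\lambda>0$.

\begin{proposition}
For large $\beta$, we have $\hat p(\beta)\le C\beta^2/\log\beta$.
\end{proposition}

\begin{proof}
Let $q=\hat Q(0)$ and $\tau>0$. Fix a nearest-neighbor sequence
$0=x_0,\dots,x_m$. The walk follows exactly this sequence during $[0,\tau]$ with
probability $e^{-2d\tau}\tau^m/m!\le\tau^m$. Let $M$ be the supremum of $X_\tau$
over the jump times of such a path. Then $M$ is at most the sum of the
oscillations of the $W(\cdot,x_i)$ on $[0,\tau]$, so $\E M\le2(m+1)\sqrt{q\tau}$.
Concentration with $\sigma^2=q\tau$ gives
\[
\E e^{M/\sqrt\tau}\le A^{m+1},\qquad A=e^{2\sqrt q+q/2}.
\]
Choose $\theta=\log(4dA)/\log\beta$ and $\tau=(\theta\beta)^{-2}$. For large
$\beta$ we have $\theta\le1$ and $\tau\le1/\beta$, so $\tau^\theta\le1/(4dA)$.

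Split $Z_{n\tau}$ according to the sequences followed in the $n$ time blocks of
length $\tau$. The map $z\mapsto z^\theta$ is subadditive, and the environments
in different blocks are independent and homogeneous. Hence
\[
\E Z_{n\tau}^\theta\le\Big(\sum_{m\ge0}(2d)^m\tau^{\theta m}A^{m+1}\Big)^n
\le(2A)^n .
\]
By Jensen's inequality,
$\hat p(\beta)\le\log(2A)/(\theta\tau)=\theta\beta^2\log(2A)$.
\end{proof}

\end{document}
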